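# Swan's problem on stable ranks: a counterexample, and the sharp form of Badea's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Swan asked whether a dense inverse-closed subalgebra has the same Bass stable rank as the ambient algebra. Badea proved that it does for \*-subalgebras of C\*-algebras closed under C^∞ functional calculus. We show that C^∞ can be replaced by a Denjoy–Carleman class if and only if the class is not quasianalytic. In the positive direction, a single operating function suffices, provided it is nonconstant and constant on some interval. For every quasianalytic class, we construct a dense inverse-closed Banach \*-subalgebra of Bass stable rank 1, closed under that calculus, in a C\*-algebra of infinite stable rank. Thus Swan's problem has a negative answer. The answer is also negative for commutative Banach algebras, and for the topological stable rank.

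## 1. Introduction

Algebras are complex and unital, and subalgebras contain the unit. A subalgebra A ⊂ B is *inverse-closed* if every element of A that is invertible in B is invertible in A. A *Banach subalgebra* is a subalgebra with its own Banach algebra norm for which the inclusion is continuous.

Let Lg_n(A) be the set of n-tuples generating A as a left ideal. A tuple (a,b) ∈ Lg_{n+1}(A), with a ∈ Aⁿ and b ∈ A, is *reducible* if a + cb ∈ Lg_n(A) for some c ∈ Aⁿ. The Bass stable rank bsr A is the least n ≥ 1 for which all such tuples are reducible. The topological stable rank tsr A is the least n for which Lg_n(A) is dense in Aⁿ. For Banach algebras bsr ≤ tsr [Ri], with equality for C\*-algebras [HV].

### Previous results

Swan [Sw, p. 206] asked whether bsr A = bsr B when A is dense and inverse-closed in B. The following was known.

- The inequality bsr A ≤ bsr B holds [Sw].
- Equality holds for \*-subalgebras of C(X). This goes back to Vaserstein [Va]; see Remark 5.1.
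- Badea [Ba, Theorem 1.1] proved equality when B is a C\*-algebra and A is a \*-subalgebra that is a Fréchet Q-algebra closed under C^∞ functional calculus of self-adjoint elements. In [Ba, Theorem 4.9] the calculus hypothesis is weakened to local normality, which we recall in §2.
- Nica [N1, Theorem 10.3] proved the analogous equality for the connected and general stable ranks of all Banach algebras. He records the problem as open for bsr and tsr; see also [N2].

To my knowledge Badea's theorems have remained the best general results for bsr, and no counterexample was known.

### New results

**Theorem A.** *Let A be a dense inverse-closed subalgebra of a C\*-algebra B. Assume:*

**(Z)** *For all positive b, c ∈ B with bc = 0 and all η > 0, there are y, z ∈ A with ‖y−b‖ < η, ‖z−c‖ < η and yz = 0.*

*Then bsr A = bsr B. Condition (Z) holds in each of the following cases.*

*(a) A is a \*-subalgebra, and there is one nonconstant continuous f: ℝ → ℂ, constant on some open interval, with f(h) ∈ A for all self-adjoint h ∈ A.*

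*(b) A is a locally normal \*-subalgebra.*

*(c) B has real rank zero and A is closed under holomorphic functional calculus.*

No topology on A is assumed, and (Z) does not require A to be self-adjoint.

A *weight* will mean a sequence M_j = j! m_j of positive numbers such that, for some κ,

$$m_0=m_1=1,\qquad m_j^2\le m_{j-1}m_{j+1},\qquad m_{j+1}\le \kappa^{j+1}m_j .$$

For open U ⊂ ℝ, the class C^M(U) consists of the smooth functions satisfying bounds |f^{(j)}| ≤ CR^jM_j (j ≥ 0) on each compact subset of U. The weight is *quasianalytic* if Σ M_j/M_{j+1} = ∞. For example, M_j = j! is quasianalytic and gives the real-analytic functions.

We use the Denjoy–Carleman theorem [Hö, §1.3]. If M is quasianalytic, a C^M function on an interval that vanishes on a subinterval is zero. Otherwise C^M(ℝ) contains a nonzero function with compact support.

A \*-subalgebra A ⊂ B is *closed under C^M calculus* if f(h) ∈ A whenever h = h\* ∈ A and f is C^M on a neighbourhood of the spectrum of h.

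**Theorem B.** *Let 𝒪₂ be the Cuntz algebra, and let*

$$B=\{b\in C([0,1],\mathcal O_2): b(0)\in\mathbb C1\}.$$

*For every quasianalytic weight M there is a dense inverse-closed Banach \*-subalgebra A ⊂ B, closed under C^M calculus, with*

$$\operatorname{bsr}A=1,\qquad \operatorname{bsr}B=\infty .$$

Theorems A(a) and B give the sharp form of Badea's theorem.

**Corollary C.** *Badea's Theorem 1.1 remains true with C^∞ replaced by C^M if and only if the weight M is not quasianalytic.*

We also settle the commutative and topological versions of the problem.

**Theorem D.**

1. *There is a dense inverse-closed Banach subalgebra A of C([0,1]²) with bsr A = 1, whereas bsr C([0,1]²) = 2.*
2. *There is a compact metric space Δ with tsr Lip(Δ) = ∞ and tsr C(Δ) = 1.*

The Lipschitz algebra Lip(Δ) is dense and inverse-closed in C(Δ), and closed under C^∞ calculus. So Badea's theorem has no analogue for tsr taken in the subalgebra's own norm. Part 2 also gives a negative answer to the question of Corach and Suárez whether tsr A ≤ tsr C(X_A), where X_A is the maximal ideal space of A [N1, Problem 6.3].

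## 2. Proof of Theorem A

We first record a standard lemma [Sw, Ba].

**Lemma 2.1.** *Let A be dense and inverse-closed in a Banach algebra B. Then Lg_n(A) = Aⁿ ∩ Lg_n(B). A tuple in Lg_{n+1}(A) that is reducible over B is reducible over A. In particular, bsr A ≤ bsr B.*

*Proof.* Suppose Σ b_i a_i = 1 with a_i ∈ A and b_i ∈ B. If b_i′ ∈ A is close to b_i, then Σ b_i′a_i is invertible in B, hence in A. This proves the first claim. Since Lg_n(B) is open, a reducing tuple c ∈ Bⁿ can be replaced by a nearby tuple in Aⁿ. ∎

**(Z) implies equality.** We adapt the argument of Herman and Vaserstein [HV], also used in [Ba]. Suppose n = bsr A < ∞. It suffices to approximate each a ∈ Aⁿ by elements of Lg_n(B), since then bsr B ≤ tsr B ≤ n.

View a as a column, put h = a\*a, and fix ε > 0. Choose a continuous ψ: [0,∞) → [0,1] equal to 0 on [0,ε²] and to 1 on [4ε²,∞). Put b = (ε²−h)₊ and c = ψ(h). Then bc = 0 and ‖a(1−c)‖ ≤ 2ε. Also (a,b) ∈ Lg_{n+1}(B), because h + b² is invertible.

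By (Z) and Lemma 2.1 there are y, z ∈ A with

$$yz=0,\qquad (a,y)\in \mathrm{Lg}_{n+1}(A),\qquad \|a(1-z^*)\|\le3\varepsilon .$$

Choose d ∈ Aⁿ with a + dy ∈ Lg_n(A). For K > 0 put

$$u_K=(a+dy)(1+Ky^*y)^{-1}\in \mathrm{Lg}_n(B),\qquad g_K=Ky^*y(1+Ky^*y)^{-1}.$$

Then ‖g_K‖ ≤ 1 and z\*g_K = 0, so

$$u_K-a=-a(1-z^*)g_K+dy(1+Ky^*y)^{-1}.$$

Hence ‖u_K − a‖ ≤ 3ε + ‖d‖/(2√K), which is less than 4ε for large K.

**The three cases.** Orthogonal positive elements b, c are the positive and negative parts h₊, h₋ of h = b − c. By continuity, it suffices to verify (Z) for (h₊,h₋) with h in a dense set of self-adjoint elements.

(a) Subtract a constant from f and make an affine change of variable, so that f = 0 on [−1,0] but f does not vanish identically on any [0,δ]. Let V be the span of the functions p(t)f(λt), with p a polynomial and 0 < λ ≤ 1. The closure of V in C[−1,1] is an ideal with zero set [−1,0], so it contains t₊. Given h = h\* ∈ A, scaled so that ‖h‖ ≤ 1, take g ∈ V close to t₊. Then y = g(h) and z = g(−h) work.

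(b) Local normality provides, for each h = h\* ∈ A, a commutative C\*-subalgebra C(S) ⊂ B containing 1 and h with the following properties. The algebra A ∩ C(S) is dense in C(S). For any two disjoint closed subsets of S, it contains a function equal to 0 on one and to 1 on the other.

Take u ∈ A ∩ C(S) equal to 0 on {h ≤ 0} and to 1 on {h ≥ η/2}. If v ∈ A ∩ C(S) is close enough to (h−η/2)₊, then y = uv is within η of h₊ and vanishes on {h ≤ 0}. In the same way choose z near h₋ and vanishing on {h ≥ 0}. Then yz = 0.

(c) We may assume h is invertible. Let p ∈ B be its positive spectral projection. Holomorphic functional calculus gives idempotents e ∈ A arbitrarily close to p. Take y = y₀e and z = (1−e)z₀, with y₀, z₀ ∈ A close to h₊, h₋. ∎

## 3. Constructing Banach subalgebras with uniqueness properties

This section produces dense inverse-closed Banach subalgebras on which prescribed seminorms are norms.

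Fix a weight M and a separable C\*-algebra B. Fix a closed real subspace Y ≠ 0 of B such that the complex span of 1 and Y is dense. Let X = c₀(Y) be the real Banach space of null sequences in Y. Balls in X are open.

A *polynomial* is a map X → B given by a noncommutative complex polynomial in finitely many coordinates. Constant terms are allowed. For a map F on a ball Ω, write |F|_Ω = sup_Ω ‖F‖.

Call F: Ω → B *admissible* if it is a uniform limit of polynomials and each function s ↦ λ(F(y+sv)) is of class C^M on its domain. Here y ∈ Ω, v ∈ X, and λ is any bounded functional on B.

Let 𝒩 be a nonempty family of seminorms on B, each bounded by the norm. Call 𝒩 *detecting* if the following holds. For every ball Ω and every nonempty |·|_Ω-compact set 𝒦 of nonzero admissible maps on Ω, there is y ∈ Ω with

$$\inf\{\nu(F(y)):F\in\mathcal K,\ \nu\in\mathcal N\}>0 .$$

**Proposition 3.1.** *Given a sequence of detecting families, there is a dense inverse-closed Banach subalgebra A ⊂ B on which every seminorm in these families is a norm. If Y consists of self-adjoint elements, A can be taken to be a Banach \*-subalgebra closed under C^M calculus.*

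The proof uses norms of Dales–Davie type [DD], together with approximation seminorms of the kind studied in [GK].

### 3.1. Derivative norms

Let Ω be a ball of radius r, and let F be a smooth map from Ω to a Banach space. Using the multilinear norms of Fréchet derivatives, put

$$[F]_\Omega=\sum_{j\ge1}\frac{r^j}{M_j}\sup_\Omega\|D^jF\|,\qquad \|F\|_\Omega=|F|_\Omega+[F]_\Omega .$$

The maps with ‖F‖_Ω < ∞ form a Banach space. Each is Lipschitz with constant [F]_Ω/r. Since m_i m_j ≤ m_{i+j}, the Leibniz rule gives ‖FG‖_Ω ≤ ‖F‖_Ω‖G‖_Ω for any contractive bilinear product. For a ball Ω′ ⊂ Ω of radius r′ ≤ r,

$$[F]_{\Omega'}\le (r'/r)[F]_\Omega .\tag{1}$$

**Lemma 3.2.** *Let φ be a smooth map from a convex open subset O of a Banach space to a Banach space. Suppose that*

$$\sup_O\|D^l\varphi\|\le CR^lM_l\qquad(l\ge0).\tag{2}$$

*There are η, C′ > 0, independent of Ω, such that all smooth F, G: Ω → O with [F]_Ω, [G]_Ω ≤ η satisfy*

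$$\|\varphi\circ F\|_\Omega\le C',\qquad \|\varphi\circ F-\varphi\circ G\|_\Omega\le C'\|F-G\|_\Omega .$$

*Proof.* The ratios m_i/m_{i−1} are nondecreasing and m₁ = 1. Hence m_i m_j ≤ m_{i+j−1} for i, j ≥ 1. Iterating gives Childress's inequality

$$m_l\,m_{j_1}\cdots m_{j_l}\le m_{j_1+\dots+j_l}\qquad(j_i\ge1).$$

Put u_j = r^j sup‖D^jF‖/j!, and define v_j in the same way for φ∘F. Faà di Bruno's formula gives, for j ≥ 1,

$$v_j\le\sum_{l=1}^jCR^lm_l\sum_{\substack{j_1+\dots+j_l=j\\ j_i\ge1}}u_{j_1}\cdots u_{j_l}.$$

Divide by m_j and sum over j. This gives ‖φ∘F‖_Ω ≤ C Σ_{l≥0} (R[F]_Ω)^l, which is at most 2C when [F]_Ω ≤ 1/(2R).

Since M_{l+1} ≤ (2κ)^{l+1}M_l, the map Dφ also satisfies (2), with other constants. Apply the first estimate to Dφ in the formula

$$\varphi\circ F-\varphi\circ G=\int_0^1D\varphi\big(G+\tau(F-G)\big)\,(F-G)\,d\tau .$$

Differentiating under the integral and using the Leibniz estimate gives the second inequality. ∎

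### 3.2. Compactness

Let V_n be the finite-dimensional space of polynomials of degree at most 2^{n²} in the first n coordinates. Then V_nV_n ⊂ V_{n+1}. Also q(V_n) ⊂ V_{n+1} for every one-variable polynomial q of degree at most 2ⁿ. For bounded F: Ω → B put

$$d_n(F)=\min_{p\in V_n}|F-p|_\Omega,\qquad \Lambda_\Omega(F)=\sum_{n\ge1}d_n(F).$$

The d_n(F) are nonincreasing, so d_n(F) ≤ Λ_Ω(F)/n.

A best approximant p of F has |p|_Ω ≤ 2|F|_Ω. Hence d_{n+1}(FG) ≤ d_n(F)|G|_Ω + 2|F|_Ω d_n(G), and so

$$\Lambda_\Omega(FG)\le |F|_\Omega|G|_\Omega+\Lambda_\Omega(F)|G|_\Omega+2|F|_\Omega\Lambda_\Omega(G).\tag{3}$$

Let 𝒦(Ω) be the uniform closure of {F : ‖F‖_Ω ≤ 1, Λ_Ω(F) ≤ 1}. This set is bounded and lies within 1/n of V_n for every n, so it is compact. Its members are (1/r)-Lipschitz. They are also admissible, because by Arzelà–Ascoli the uniform derivative bounds on the scalar functions s ↦ λ(F(y+sv)) pass to uniform limits.

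### 3.3. Proof of Proposition 3.1

**Step 1: nested balls.** List the given families as 𝒩₁, 𝒩₂, …, with each occurring infinitely often. Let (b_k) be a dense sequence in Y. We construct balls Ω_k, of radii r_k, and numbers 1 = w₁ ≤ w₂ ≤ ⋯. A subscript k on a norm or seminorm refers to Ω_k.

Start with any ball Ω₁. Given Ω_k, put

$$\mathcal K_k=\{F\in\mathcal K(\Omega_k):|F|_k\ge1/k\}.$$

This set is compact and contains the constant map 1. By the detecting property and the common Lipschitz bound, there are δ_k > 0 and a nonempty open set O_k ⊂ Ω_k such that

$$\nu(F(y))\ge\delta_k\qquad(y\in O_k,\ F\in\mathcal K_k,\ \nu\in\mathcal N_k).\tag{4}$$

By changing one sufficiently late coordinate, we find a point of O_k with a coordinate equal to εb_k for some small ε > 0. Let Ω_{k+1} be a ball centred at this point, with closure in O_k and radius r_{k+1} ≤ min(r_k/2, ε/k). Put w_{k+1} = max(w_k, 2/δ_k).

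The balls have a unique common point x = (x_j). For every k, a real multiple of some x_j lies within 1/k of b_k. So 1 and the x_j span a dense subspace of B.

**Step 2: the algebra.** Let ℰ be the space of sequences F = (F_k)_{k≥1} of smooth maps F_k: Ω_k → B such that

$$N(F)=\sum_{k\ge1}w_k\|F_k-F_{k-1}\|_k+\sup_k\Lambda_k(F_k)<\infty .$$

Here F₀ = 0, and maps are restricted to smaller balls as needed. Note that ‖F_k‖_k ≤ N(F). So a Cauchy sequence in ℰ converges in each coordinate. Since N is lower semicontinuous under coordinatewise convergence, ℰ is complete.

The identity

$$F_kG_k-F_{k-1}G_{k-1}=(F_k-F_{k-1})G_k+F_{k-1}(G_k-G_{k-1})$$

and (3) give N(FG) ≤ 6N(F)N(G). Thus ℰ is a unital Banach algebra under an equivalent norm.

The formula π(F) = lim_k F_k(x) defines a bounded unital homomorphism π: ℰ → B, and

$$\|\pi(F)-F_k(x)\|\le N(F)/w_{k+1}.\tag{5}$$

Let A = π(ℰ), with the quotient norm. Each polynomial gives a constant sequence in ℰ. Hence A contains every x_j and is dense in B.

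If Y is self-adjoint, each V_n is closed under pointwise adjoints. Then ℰ is a Banach \*-algebra, π is a \*-homomorphism, and A is a Banach \*-subalgebra.

**Step 3: the seminorms are norms.** Let a = π(F) ≠ 0, scaled so that N(F) ≤ 1. Since F_k(x) → a, we have F_k ∈ 𝒦_k for all large k. Given ν in one of the families, choose such a k with ν ∈ 𝒩_k. By (4) and (5),

$$\nu(a)\ge\delta_k-1/w_{k+1}\ge\delta_k/2>0 .$$

**Step 4: a closure property.** Let E = B. If Y is self-adjoint, we also allow E = B_sa. Let a ∈ A ∩ E, and let O = {h ∈ E : ‖h−a‖ < ρ}. Suppose φ: O → B is smooth and satisfies (2). Suppose also that there are one-variable polynomials q_n with

$$\deg q_n\le2^n,\qquad \sup_{h\in O}\|\varphi(h)-q_n(h)\|\le C2^{-n}.\tag{6}$$

We claim that φ(a) ∈ A.

Write a = π(F) with each F_k taking values in E. If E = B_sa, this is arranged by taking real parts. By (1), for k > j,

$$[F_k]_k\le (r_k/r_j)[F_j]_j+\sum_{i>j}\|F_i-F_{i-1}\|_i .$$

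Hence [F_k]_k → 0. It follows that |F_k−a|_k ≤ 2[F_k]_k + ‖F_k(x)−a‖ → 0.

Choose k₀ such that [F_k]_k ≤ η and |F_k−a|_k < ρ/2 for k ≥ k₀, with η as in Lemma 3.2. Put G_k = φ∘F_k for k ≥ k₀, and G_k = 0 for k < k₀. By Lemma 3.2, Σ w_k‖G_k−G_{k−1}‖_k < ∞.

It remains to bound Λ_k(G_k). Choose n₀ with N(F)/n₀ < ρ/2. For k ≥ k₀ and n ≥ n₀, let p ∈ V_n be a best approximant of F_k on Ω_k. If E = B_sa, replace p by its real part. Then p(Ω_k) ⊂ O and q_n(p) ∈ V_{n+1}. So, on Ω_k,

$$d_{n+1}(G_k)\le|\varphi\circ F_k-\varphi\circ p|_k+|\varphi\circ p-q_n(p)|_k\le CR\,d_n(F_k)+C2^{-n}.$$

The first n₀ terms of Λ_k(G_k) are each at most C. Thus sup_k Λ_k(G_k) < ∞. Hence G ∈ ℰ, and π(G) = φ(a).

**Step 5: A is inverse-closed.** Let a ∈ A with ‖1−a‖ < 1/4. Apply Step 4 with E = B, ρ = 1/4 and φ(h) = h⁻¹. Here ‖D^lφ‖ ≤ 2^{l+1} l!, which gives (2), and the Neumann series gives (6). So a⁻¹ ∈ A.

For a general a ∈ A invertible in B, choose c ∈ A with ‖1−ca‖ < 1/4. Then a⁻¹ = (ca)⁻¹c ∈ A.

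**Step 6: C^M calculus.** Suppose Y is self-adjoint. Let a = a\* ∈ A and f ∈ C^M(U), where U contains the closed 3ρ-neighbourhood K of the spectrum of a. Take E = B_sa and φ(h) = f(h). Each h ∈ O has spectrum in the ρ-neighbourhood of the spectrum of a.

We use Ehrenpreis cutoffs (cf. [Hö, §1.4]). Convolve the indicator of the 2ρ-neighbourhood with n copies of a fixed mollifier, scaled to have support in [−ρ/n, ρ/n]. The result χ_n is smooth, is supported in K, and equals 1 on the ρ-neighbourhood. Placing each derivative on a different copy of the mollifier gives

$$|\chi_n^{(j)}|\le(C_1n)^j\le C_1^je^nM_j\qquad(0\le j\le n).$$

Since M_jM_{n−j} ≤ M_n, the Leibniz rule gives |(χ_n f)^{(n)}| ≤ C₂^{n+1}M_n.

Fix l and put g = χ_{l+2}f. On O we have φ(h) = ∫ ĝ(ξ)e^{iξh} dξ, so φ is smooth. By Duhamel's formula, the l-th derivative of h ↦ e^{iξh} on B_sa has norm at most |ξ|^l. Therefore

$$\|D^l\varphi\|\le\int|\xi|^l|\hat g(\xi)|\,d\xi\le C_3\big(\|g\|_\infty+\|g^{(l+2)}\|_\infty\big)\le C_4^{\,l+1}M_l .$$

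The constants are independent of l, and the last step uses M_{l+2} ≤ (2κ)^{2l+3}M_l. This proves (2).

By Jackson's theorem, a Lipschitz function on a compact interval is within O(1/d) of a polynomial of degree at most d. Applied to χ₁f, this gives (6). So f(a) ∈ A by Step 4. ∎

## 4. Proof of Theorem B

Write 𝒪 = 𝒪₂, with generating isometries s₁, s₂ satisfying s₁s₁\* + s₂s₂\* = 1. We use the following published facts.

- For every nonzero b ∈ 𝒪 there are u, v ∈ 𝒪 with ubv = 1 [C1].
- For every nonzero projection p, the group GL(p𝒪p) is connected. Indeed p𝒪p is purely infinite and simple, with K₁ = 0 [C2].
- 𝒪 has real rank zero [Zh], so its hereditary subalgebras have approximate units of projections [BP].
- 𝒪 ≅ 𝒪 ⊗ M_{2^∞} [KP].
- tsr 𝒪 = ∞, and tsr does not increase on passing to a quotient [Ri].

Let B be as in Theorem B. It has 𝒪 as a quotient, so bsr B = tsr B = ∞.

We shall construct A so that no nonzero element of A vanishes at any t > 0. We then show that this property forces bsr A = 1.

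### 4.1. Injective evaluations

Let M be quasianalytic, and let Y = C₀((0,1], 𝒪)_sa. We identify X with C₀((0,1], c₀(𝒪_sa)).

**Lemma 4.1.** *For each k ≥ 1, the seminorms b ↦ ‖b(t)‖, t ∈ [1/k,1], form a detecting family.*

*Proof.* Let Ω have centre y₀ and radius r, and let F be admissible on Ω. For y, z ∈ Ω,

$$y(s)=z(t)\ \Longrightarrow\ F(y)(s)=F(z)(t),\tag{7}$$

because this holds for polynomials.

Let S be the set of t ∈ (0,1] such that F(y)(t) = 0 for all y ∈ Ω. It is closed in (0,1]. To see that it is open, let t ∈ S, and let s satisfy ‖y₀(s)−y₀(t)‖ < r/2. If ‖y−y₀‖ < r/2, then

$$z(\tau)=y_0(\tau)+\min(\tau/t,1)\,\big(y(s)-y_0(t)\big)$$

defines z ∈ Ω with z(t) = y(s). By (7), F(y)(s) = 0. Quasianalyticity along lines through y₀ extends this to all y ∈ Ω, so s ∈ S.

Thus S is empty or equal to (0,1]. In particular, S is empty if F ≠ 0.

Write 𝒪 = 𝒪 ⊗ M₂ ⊗ M₂ ⊗ ⋯. Let X_n ⊂ X consist of the sequences whose coordinates take values in 𝒪 ⊗ M₂^{⊗n}. The union of the X_n is dense in X.

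Now let 𝒦 be a compact set of nonzero admissible maps on Ω. For each (F,t) ∈ 𝒦 × [1/k,1] there is z ∈ Ω ∩ ⋃X_n with F(z)(t) ≠ 0. By compactness there are z₁, …, z_l ∈ Ω ∩ ⋃X_n and δ > 0 with

$$\max_i\|F(z_i)(t)\|\ge\delta\qquad(F\in\mathcal K,\ t\in[1/k,1]).$$

We combine the z_i into one point by a direct sum. Choose y′ ∈ ⋃X_n with 2‖y′−y₀‖ < r − max_i‖z_i−y₀‖. Choose n such that X_n contains y′ and all the z_i. In the tensor factors after the n-th, choose nonzero orthogonal projections e₁, …, e_l with sum 1. Put

$$y=\sum_i z_i\otimes e_i .$$

Then ‖y−y′‖ = max_i‖z_i−y′‖, so y ∈ Ω.

For every polynomial p we have p(y) = Σ p(z_i) ⊗ e_i, and hence ‖p(y)(t)‖ = max_i‖p(z_i)(t)‖. This equality passes to uniform limits on Ω. So ‖F(y)(t)‖ ≥ δ for all F ∈ 𝒦 and t ∈ [1/k,1]. ∎

Proposition 3.1 now gives a dense inverse-closed Banach \*-subalgebra A ⊂ B, closed under C^M calculus, such that

$$a\in A,\ a\ne0\quad\Longrightarrow\quad a(t)\neq0\ \text{ for all }t\in(0,1].\tag{8}$$

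### 4.2. Reducing pairs in 𝒪₂

**Lemma 4.2.** *Let a, α ∈ 𝒪, and suppose that b = 1−αa and b′ = 1−aα are both nonzero. Then*

$$T=\{c\in\mathcal O: a+cb\text{ is invertible}\}$$

*is nonempty and path connected.*

*Proof that T is nonempty.* Choose q ∈ 𝒪b and v ∈ 𝒪 with qv = 1. Define a column and a row by

$$\Theta=\begin{pmatrix}1-vq+vs_1^*q\\ s_2^*q\end{pmatrix},\qquad \Psi=\begin{pmatrix}1-vq+vs_1q& vs_2\end{pmatrix}.$$

Using (1−vq)v = 0, q(1−vq) = 0 and the Cuntz relations, one checks that ΨΘ = 1 and ΘΨ = I₂. Construct Θ′ and Ψ′ in the same way from b′. The matrix

$$G=\begin{pmatrix}a&1\\ b&-\alpha\end{pmatrix}\quad\text{has inverse}\quad\begin{pmatrix}\alpha&1\\ b'&-a\end{pmatrix}.$$

Hence u = Ψ′GΘ is an invertible element of 𝒪.

Now compute entrywise modulo the left ideal 𝒪b. We have Θ ≡ (1,0)ᵀ, so GΘ ≡ (a,b)ᵀ ≡ (a,0)ᵀ. The first entry of Ψ′ has the form 1 + db′, and b′a = ab. Therefore

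$$u\equiv(1+db')a=a+dab\equiv a .$$

Thus u ∈ a + 𝒪b, and T is nonempty.

*Proof that T is path connected.* Let J be the closure of 𝒪b, and let H = GL(𝒪) ∩ (1+J). We first join an arbitrary element 1 + x of H to 1 within H.

An approximate unit of the nonzero hereditary subalgebra J ∩ J\* is a right approximate unit for J. So there is a nonzero projection p ∈ J for which the segment from 1 + x to 1 + xp lies in H. Put w = (1−p)xp. Then w² = 0 and

$$1+xp=(1+pxp)(1+w).$$

Hence 1 + pxp is invertible, and (1+pxp)(1+τw), 0 ≤ τ ≤ 1, is a path in H. Since GL(p𝒪p) is connected and p𝒪p ⊂ J, the element 1 + pxp can be joined to 1 in H.

Now let c₀, c₁ ∈ T, and put u_i = a + c_i b. Then u₀⁻¹u₁ ∈ H. So u₀ and u₁ are joined by a path of invertibles in u₀ + J = a + J. Since a + 𝒪b is dense in a + J, we may replace this by a polygonal path of invertibles with the same endpoints and with vertices of the form a + cb. The polygonal path through the corresponding elements c joins c₀ to c₁ in T. ∎

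### 4.3. The algebra A has Bass stable rank one

Let (a,b₀) ∈ Lg₂(A), say αa + βb₀ = 1 with α, β ∈ A. Put b = βb₀ = 1−αa. If b = 0, then a is left invertible and the pair is reducible. So assume b ≠ 0.

Then b′ = 1−aα is also nonzero. Otherwise aα = 1, so b is an idempotent. Moreover b(0) = 0, since a(0) and α(0) are scalars. A continuous path of idempotents starting at 0 is identically 0, contrary to b ≠ 0.

By (8), b(t) and b′(t) are nonzero for every t > 0. By Lemma 4.2, the set

$$T_t=\{c\in\mathcal O:a(t)+c\,b(t)\text{ is invertible}\}$$

is nonempty and path connected for each t > 0. The set T₀ contains a scalar, because a(0) and b(0) are scalars that are not both zero. Also {(t,c) : c ∈ T_t} is open.

By compactness there are 0 = t₀ < t₁ < ⋯ < t_n = 1 and c₁, …, c_n ∈ 𝒪, with c₁ scalar, such that c_i ∈ T_t for all t ∈ [t_{i−1},t_i]. For 1 ≤ i < n, choose a path from c_i to c_{i+1} in T_{t_i}. This path is compact, so it lies in T_t for all t near t_i.

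Define c(t) = c_i on [t_{i−1},t_i], except that for i < n we run through the chosen path on a short interval ending at t_i. Then c ∈ B, and a + cβb₀ = a + cb is invertible in B.

By Lemma 2.1, (a,b₀) is reducible over A. Hence bsr A = 1, and Theorem B is proved. ∎

## 5. Proof of Theorem D

### Part 1

Let Q = [0,1]². It is classical that bsr C(Q) = 2 [Va]. Apply §3 with Y = B = C(Q) and M_j = j!. Then X = C(Q,c₀), where c₀ is the complex sequence space.

Fix an interval I ⊂ [0,1] with distinct rational endpoints. Let 𝒩 consist of the seminorms g ↦ max_Γ|g|, where Γ ⊂ Q is compact and its first coordinate projection contains I. We claim that 𝒩 is detecting.

Let Ω have centre y₀ and radius r, and let 𝒦 be a compact set of nonzero admissible maps on Ω. The set

$$W=\{y(q):y\in\Omega,\ q\in Q\}=\bigcup_{q\in Q}\{w\in c_0:\|w-y_0(q)\|<r\}$$

is open and connected. Uniform convergence of polynomials on Ω is the same as uniform convergence of the corresponding scalar polynomials on W. So each F ∈ 𝒦 has the form F(y) = F̃∘y, with F̃ holomorphic on W and sup_W|F̃| = |F|_Ω. By the identity theorem, the zero set of F̃ is nowhere dense.

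Fix s in the interior of I, and put γ(τ) = y₀(s,τ). For each F ∈ 𝒦 we find a path γ_F, uniformly within r/2 of γ, on which F̃ has no zero.

To do so, choose a partition (τ_i) of [0,1] such that γ oscillates by less than r/8 on each piece. Choose points v_i within r/8 of γ(τ_i), with F̃(v_i) ≠ 0. Both v_{i−1} and v_i lie in the ball of radius r/4 about γ(τ_i). A complex line through them meets this ball in a convex planar domain, in which the zeros of F̃ are isolated. Join v_{i−1} to v_i in that domain, avoiding the zeros. Concatenating these paths gives γ_F.

By compactness of 𝒦, finitely many such paths γ₁, …, γ_l and some δ > 0 satisfy

$$\max_i\min_\tau|\tilde F(\gamma_i(\tau))|\ge\delta\qquad(F\in\mathcal K).$$

Choose distinct σ_i ∈ I so close to s that max_τ‖γ_i(τ)−y₀(σ_i,τ)‖ < r. Choose continuous θ_i: [0,1] → [0,1] with disjoint supports and θ_i(σ_i) = 1. Then

$$y(\sigma,\tau)=y_0(\sigma,\tau)+\sum_i\theta_i(\sigma)\big(\gamma_i(\tau)-y_0(\sigma_i,\tau)\big)$$

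defines y ∈ Ω with y(σ_i,·) = γ_i. Each Γ under consideration meets every segment {σ_i} × [0,1]. So max_Γ|F(y)| ≥ δ for all F ∈ 𝒦, which proves the claim.

Apply Proposition 3.1 to these families, for all I and for both coordinates. We obtain a dense inverse-closed Banach subalgebra A ⊂ C(Q). A continuum with more than one point has a coordinate projection containing some I. Hence every nonzero g ∈ A has a totally disconnected zero set Z(g).

Let (f,g) ∈ Lg₂(A). If g = 0, then f is invertible. Otherwise Z(g) is compact and totally disconnected, and f has no zero on it. Partitioning Z(g) into small clopen sets shows that f has a continuous logarithm there. Extend this logarithm to h ∈ C(Q).

Then e^h − f vanishes on Z(g), so it lies in the closure of C(Q)g. Since e^h is invertible, f + cg is invertible for some c ∈ C(Q). By Lemma 2.1, bsr A = 1. ∎

**Remark 5.1.** The survey [N2, §4.1] states, citing [Va], that bsr A = bsr C(X_A) whenever the Gelfand transform has dense range. For the algebra just constructed, the Gelfand transform is the inclusion into C(Q). So that statement needs an additional hypothesis.

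Closure under complex conjugation suffices. Let A be a dense inverse-closed \*-subalgebra of C(S) with bsr A = n, and let a ∈ Aⁿ. Reduce (a, ε²−|a|²) to a nowhere vanishing u, which equals a on {|a| = ε}. The map equal to a on {|a| ≥ ε} and to εu/|u| on {|a| ≤ ε} is continuous, nowhere zero, and within 2ε of a. Hence tsr C(S) ≤ n. This argument needs |a|² ∈ A, which is not available in our example.

### Part 2

Give ℂ^k the maximum norm. Let Δ_k be a finite ¼-net in its closed unit ball, with 0 ∈ Δ_k. Let Δ = ∏_{k≥1}Δ_k, with d(z,z′) = 2^{−k} when z and z′ first differ at index k. This is a Cantor set. The nowhere vanishing locally constant functions are dense in C(Δ), so tsr C(Δ) = 1.

Fix n, and let P denote projection onto the first n coordinates. Define a Lipschitz map f: Δ → ℂⁿ by

$$f(z)=\sum_{k>n}2^{-k}Pz_k .$$

Let g = f + e, where sup|e| ≤ 2^{−n−1} and e has Lipschitz constant at most ¼. We show that g has a zero.

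We construct points z^{(k)}, for k ≥ n, whose entries after the k-th are 0 and which satisfy |g(z^{(k)})| ≤ 2^{−k−1}. Start with z^{(n)} = 0. Given z^{(k−1)}, choose z_k ∈ Δ_k with

$$|Pz_k+2^kg(z^{(k-1)})|\le\tfrac14 ,$$

and let z^{(k)} be z^{(k−1)} with its k-th entry replaced by z_k. Then

$$|g(z^{(k)})|\le|g(z^{(k-1)})+2^{-k}Pz_k|+\tfrac14\,2^{-k}\le2^{-k-1}.$$

The points z^{(k)} converge to a zero of g. So a neighbourhood of f in Lip(Δ)ⁿ is disjoint from Lg_n(Lip(Δ)). Since n was arbitrary, tsr Lip(Δ) = ∞. ∎
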